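\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{{\mathbf s}}

\numberwithin{equation}{section}

\begin{document}

\title[Arctic curves along a wall of arbitrary slope]{Arctic curves for non-intersecting paths\\ along a wall of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-intersecting lattice paths which start and end at prescribed points of a straight wall and stay on one side of it. The slope of the wall is any positive real number. We compute the free energy, the limit shape and the arctic curve for nested paths with arbitrary distributions of starting and end points, and more generally under an explicit condition on these distributions. The result is applied to boxed plane partitions with a corner cut off along an arbitrary line. We find their entropy in closed form and a third order transition when the line reaches the arctic ellipse. Past this transition, the arctic curve is algebraic if and only if the slope is rational.
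\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large random lozenge tilings, or equivalently large families of Non-Intersecting Lattice Paths (NILP), split into frozen and liquid regions separated by an arctic curve. For a hexagon, this curve is the inscribed ellipse \cite{CLP}. For a general domain it is characterized by a variational principle \cite{CKP}, but explicit solutions are mostly confined to boundaries which follow the directions of the lattice. These include polygons with sides parallel to those of the lozenges, whose arctic curves are algebraic \cite{KO} (see also \cite{KP,Kuc}). They also include paths with arbitrary starting points on a lattice line and tightly packed end points \cite{Pet,BG,DM,DG}.

A straight \emph{wall} in another direction is perhaps the simplest boundary outside this class. A single path above a wall of rational slope was enumerated by Bizley \cite{Biz}. For $c$ paths the question amounts to counting plane partitions of triangular shape with parts at most $c$. When the slope is $1$, the reflection principle applies and there is a product formula \cite{Pro}. Product formulas persist for shapes whose rows form an arithmetic progression, hence for integer slopes and their inverses (see \cite[Exercise 7.101]{Sta} and \cite{Kra,CK}). They do not cover a slope such as $3/2$, nor a wall which cuts only part of a corner off the box. To our knowledge, neither the free energy nor the arctic curve was known for a wall of general slope.

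In this paper we determine both, for every real slope. We allow the starting points and the end points of the paths to be spread along the wall, and we encode them in a signed density $\eta$. If the wall has direction $(p,q)$ with $p+q=1$, then the tangent to the arctic curve which meets the wall at the point $(pt,qt)$ has direction $(z,1-z)$, where
\begin{equation}\label{master}
\Big(\frac{z}{p}\Big)^{p}\Big(\frac{1-z}{q}\Big)^{q}=\exp\int\frac{\eta(v)\,dv}{t-v}\ .
\end{equation}
The same equation for complex $t$ gives the limit shape. The free energy is a length term plus the Coulomb energy of the charge distribution $\eta$. These statements hold whenever the paths are nested, with no other restriction on the two distributions. They also hold for a hexagon whose corner is cut off by any line that meets its arctic ellipse.

Since no product formula is available, we work directly in the continuum. We rely on the variational principle of \cite{CKP} and on the method of complex characteristics of \cite{KO}. The characteristic through a given point is selected as a Denjoy--Wolff point, an idea borrowed from the treatment of subordination in free probability \cite{BB}. This handles the liquid and frozen regions together, for any bounded density.

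The plan is as follows. Section~\ref{sec:model} defines the model and recalls the variational principle. In Section~\ref{sec:lines} we solve \eqref{master} and study the resulting family of lines. Section~\ref{sec:shape} derives the limit shape (Theorem~\ref{thm:shape}) and the free energy (Theorem~\ref{thm:free}), and Section~\ref{sec:arctic} the arctic curve (Theorems~\ref{thm:arctic} and \ref{thm:outer}). Section~\ref{sec:examples} treats plane partitions with a cut corner (Theorems~\ref{thm:cut}, \ref{thm:third} and \ref{thm:triangle}). Section~\ref{sec:conclusion} compares our formulas with known special cases and describes their limitations.

\section{Non-intersecting paths along a wall}
\label{sec:model}

\subsection{Definition of the model}

Fix real numbers $p,q>0$ with $p+q=1$. The wall is the line of the points $M(t)=(pt,qt)$, $t\in\R$. For a point $P=(x,y)$ we set
\[
\tau=x+y\ ,\qquad d=py-qx\ ,
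\]
so that the half-plane above the wall is $\Omega=\{d\geq 0\}$.

Choose integers $a_1<\cdots<a_N$ and $b_1<\cdots<b_N$. The \emph{starting points} are the lowest points of $\Omega\cap\Z^2$ in the columns $x=a_i$. The \emph{end points} are the rightmost points of $\Omega\cap\Z^2$ in the rows $y=b_j$. A configuration is a family of $N$ vertex-disjoint paths in $\Omega\cap\Z^2$, with steps $(1,0)$ and $(0,1)$, which join the starting points to the end points. We denote by $\mathcal Z$ the number of configurations. We assume that $\mathcal Z>0$ and pick a configuration uniformly at random.

Add a vertical step before each path and a horizontal step after it. The paths then enter $\Omega$ at the points $M(a_i/p)$ and leave it at the points $M(b_j/q)$. The \emph{height} $H(P)$ is the number of paths which separate $P$ from infinity in $\Omega$. Away from the entry and exit points, its values on the wall are
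\[
H(M(t))=\#\{i: a_i<pt\}-\#\{j:b_j<qt\}\ .
\]

\subsection{Tiling formulation}

Consider the unit squares centered at the points of $\Omega\cap\Z^2$ with $x\geq a_1$ and $y\leq b_N$, and cut each of them along its antidiagonal. Remove the lower triangle at each starting point and the upper triangle at each end point. Configurations are in bijection with the tilings of the remaining region by pairs of adjacent triangles: a step of a path gives the tile which straddles it, and an unvisited vertex gives a square tile. Up to a linear map these are lozenge tilings, and $H$ is their usual height function. The removed triangles lie on the boundary, so the region has no holes.

\subsection{Scaling limit}

We let the data depend on a large parameter $n$. We assume that the smallest interval containing all the numbers $a_i/(np)$ and $b_j/(nq)$ converges to an interval $[t_-,t_+]$, and that $H(M(nt))/n$ converges uniformly to a function $h_0(t)$ which is not identically zero. The \emph{profile} $h_0$ is nonnegative and Lipschitz, and it vanishes outside $[t_-,t_+]$. Its derivative $\eta=h_0'$ is the density of starting points minus the density of end points, and
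\begin{equation}\label{etabounds}
-q\leq \eta\leq p\ ,\qquad \int\eta(v)\,dv=0\ .
\end{equation}
The total number of steps is asymptotic to $mn^2$, where
\[
m=\int h_0(v)\,dv=-\int v\,\eta(v)\,dv>0\ .
\]
The rescaled paths live in the triangle $T=\Omega\cap\{x\geq pt_-,\ y\leq qt_+\}$, and the height vanishes on the two legs of $T$.

\subsection{The variational principle}

A Lipschitz function $h$ is \emph{admissible} if the three tile densities $\rho_1=h_x$, $\rho_2=-h_y$ and $\rho_3=1-h_x+h_y$ are nonnegative almost everywhere. The entropy per site is the continuous concave function
\[
\sigma(\nabla h)=-\frac1\pi\sum_{i=1}^3\int_0^{\pi\rho_i}\log(2\sin\theta)\,d\theta\ .
\]
It is nonnegative, and it vanishes at the three \emph{frozen} gradients $(0,0)$, $(1,0)$ and $(0,-1)$. We use the following theorem of Cohn, Kenyon and Propp \cite{CKP} (see \cite{Gor} for an account in terms of lozenges).

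\begin{thm}\label{thm:ckp}
Consider tileable simply connected regions which, after rescaling by $1/n$, converge to a polygon $D$, and whose rescaled boundary heights converge. Among the admissible functions on $D$ with the limiting boundary values, exactly one maximizes $\int_D\sigma(\nabla h)$. The rescaled height of a uniform tiling converges to it uniformly, in probability, and $n^{-2}$ times the logarithm of the number of tilings converges to the maximum.
\end{thm}

We write $\mathcal S(h_0)$ for this maximum when $D=T$, with boundary values $h_0$ on the wall and $0$ on the legs.

Let $\HH$ and $\HH^-$ be the open upper and lower half-planes. As in \cite{KO}, we parametrize gradients by a complex number $Z\in\HH^-$:
\[
\bs(Z)=-\frac1\pi\big(\arg Z,\ \arg(1-Z)\big)\ .
\]
The numbers $\pi\rho_i$ are then the angles of the triangle $(0,1,Z)$. The map $\bs$ extends continuously to $\R\setminus\{0,1\}$. There it takes the frozen values $(1,0)$, $(0,0)$ and $(0,-1)$, for $Z<0$, $0<Z<1$ and $Z>1$ respectively. The law of sines gives, for $Z\in\HH^-$,
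\begin{equation}\label{gradsigma}
\nabla\sigma(\bs(Z))=\big(-\log|1-Z|,\ \log|Z|\big)\ .
\end{equation}

\section{The family of tangent lines}
\label{sec:lines}

\subsection{The slit condition}

The logarithm of the right hand side of \eqref{master} is
\begin{equation}\label{defF}
F(t)=\int\frac{\eta(v)\,dv}{t-v}=-\int\frac{h_0(v)\,dv}{(t-v)^2}\ .
\end{equation}

\begin{defn}
The profile satisfies the \emph{slit condition} if $F(t)\notin(-\infty,0]$ for all $t\in\HH$.
\end{defn}

The paths are nested when all the starting points precede all the end points. This is covered by case (i) of the next lemma. Case (ii) will be used for plane partitions.

\begin{lemma}\label{lem:slit}
The slit condition holds in each of the following cases.
\begin{itemize}
\item[(i)] There is a point $v_1$ such that $\eta\geq0$ to its left and $\eta\leq0$ to its right.
\item[(ii)] There are points $v_1<v_*<v_2$ such that $\eta$ is successively $\geq0$, $\leq0$, $\geq0$, $\leq0$ on the four intervals which they delimit, $\eta$ vanishes near $v_*$, and $F(v_*)\geq0$.
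\end{itemize}
\end{lemma}

\begin{proof}
In case (i) let $Q(t)=t-v_1$. In case (ii) let
\[
Q(t)=\frac{(t-v_1)(t-v_2)}{t-v_*}=t+{\rm const}-\frac{r}{t-v_*}\ ,\qquad r=(v_*-v_1)(v_2-v_*)>0\ .
\]
In both cases $Q$ maps $\HH$ to $\HH$, and $Q\eta\leq0$ on $\R$. Integrating $(Q(t)-Q(v))/(t-v)$ against $\eta(v)$ and using $\int\eta=0$, we find
\[
Q(t)F(t)=\int\frac{Q(v)\eta(v)}{t-v}\,dv-\frac{r\,F(v_*)}{t-v_*}\ ,
\]
where the last term is absent in case (i). Hence $\im(Q(t)F(t))>0$ for $t\in\HH$. This excludes $F(t)\in(-\infty,0]$.
\end{proof}

\emph{From here until the end of Section~\ref{sec: arctic-last}, we assume the slit condition.}

\subsection{Equation for the slopes}

Define, with principal logarithms,
\[
\Lambda(z)=p\Log\frac zp+q\Log\frac{1-z}{q}\ ,\qquad \Lambda'(z)=\frac{p-z}{z(1-z)}\ .
\]
This is a Schwarz--Christoffel map of $\HH^-$. It sends $(-\infty,0)$ and $(1,\infty)$ onto the horizontal lines of heights $-\pi p$ and $\pi q$. It sends $(0,p)$ and $(p,1)$ onto the lower and upper banks of the negative real axis. Therefore $\Lambda$ is a conformal bijection from $\HH^-$ onto
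\[
\Sigma=\{-\pi p<\im \zeta<\pi q\}\setminus(-\infty,0]\ .
\]
On $\HH$, the function $-\im F/\pi$ is the Poisson integral of $\eta$. By \eqref{etabounds} and the slit condition, $F$ thus maps $\HH$ into $\Sigma$. We may now solve \eqref{master} by setting
\begin{equation}\label{defz}
z(t)=\Lambda^{-1}(F(t))\ ,\qquad \omega(t)=\frac{1}{z(t)-p}\qquad (t\in\HH)\ .
\end{equation}

\begin{lemma}\label{lem:omega}
There are a real number $\kappa_0$ and a finite positive measure $\mu$ on $[t_-,t_+]$ such that
\begin{equation}\label{nevan}
\omega(t)=\kappa t+\kappa_0+\int\frac{d\mu(v)}{v-t}\ ,\qquad \kappa=\frac1{\sqrt{2pq\,m}}\ .
\end{equation}
Moreover $p<z(t)<1$ for $t>t_+$, and $0<z(t)<p$ for $t<t_-$.
\end{lemma}

\begin{proof}
For $t>t_+$, the second expression in \eqref{defF} gives $F(t)<0$ and $F'(t)>0$. Near such a point, $F$ sends $\HH$ to the upper side of the slit, so $z$ extends analytically with real values in $(p,1)$. For $t<t_-$ we have $F<0$ and $F'<0$, and we get values in $(0,p)$. Since $\omega$ maps $\HH$ to $\HH$, \eqref{nevan} is its Nevanlinna representation. The value of $\kappa$ follows by comparing $F(t)\sim-m/t^2$ at infinity with $\Lambda(z)\sim-(z-p)^2/(2pq)$ at $z=p$.
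\end{proof}

\subsection{The line through a given point}

Let $\ell_t$ be the line through $M(t)$ with direction $(z(t),1-z(t))$. It is a complex line when $t\in\HH$. A point $P$ belongs to $\ell_t$ exactly when $t$ is a fixed point of
\[
f_P(t)=\tau+d\,\omega(t)\ .
\]
For $d>0$, this is a holomorphic self-map of $\HH$. It is never the identity if $\mu\neq0$. If $\mu=0$ it is the identity for a single $P$, which we disregard.

We recall two classical facts. First, a holomorphic self-map $f$ of $\HH$ other than the identity has a unique \emph{Denjoy--Wolff point} \cite{Sha}. This is one of the following:
\begin{itemize}
\item a fixed point in $\HH$;
\item a real point which is fixed in the sense of nontangential limits, with angular derivative at most $1$;
\item the point $\infty$, with nontangential limit $\lim f(t)/t\geq1$.
\end{itemize}
Second, this point depends continuously on $f$ for locally uniform convergence \cite{Hei}.

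Let $t(P)$ be the Denjoy--Wolff point of $f_P$, and define
\begin{equation}\label{defZ}
Z(P)=p+\frac{d}{t(P)-\tau}\ \in\ \HH^-\cup\R\cup\{\infty\}\ .
\end{equation}
Let $\mathcal V$ be the set of points with $d>0$ which lie strictly above at least one of the real lines $\ell_t$, $t\notin[t_-,t_+]$. Equivalently, $f_P(t)>t$ for some $t>t_+$, or $f_P(t)<t$ for some $t<t_-$.

\begin{lemma}\label{lem:DW}
\begin{itemize}
\item[(a)] For almost every $P$ we have $Z(P)\notin\{0,1,\infty\}$.
\item[(b)] For $P\in\mathcal V$ we have $0<Z(P)<1$.
\item[(c)] Every point outside $T$ with $d>0$ belongs to $\mathcal V$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\tau-d/p=x/p$ and $\tau+d/q=y/q$.

(a) If $Z(P)=0$, $1$ or $\infty$, then $t(P)=x/p$, $y/q$ or $x+y$ respectively, and $\omega$ has the nontangential limit $-1/p$, $1/q$ or $0$ there. By Privalov's uniqueness theorem, the nonconstant function $\omega$ has a prescribed nontangential limit only on a null subset of $\R$. So one of $x$, $y$, $x+y$ lies in a fixed null set.

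(b) Suppose that $f_P(t_0)>t_0$ with $t_0>t_+$. If $f_P$ has a fixed point in $(t_0,\infty)$, then $f_P'\leq1$ at the first one. This point is $t(P)$, and $Z(P)=z(t(P))\in(p,1)$. Otherwise $f_P(t)>t$ for all large $t$, so $d\kappa\geq1$. Then $t(P)=\infty$ and $Z(P)=p$. The case $t_0<t_-$ is symmetric.

(c) If $y>qt_+$, take $t=y/q$. Lemma~\ref{lem:omega} gives $\omega(t)>1/q$, hence $f_P(t)>t$. If $x<pt_-$, take $t=x/p$ and use $\omega(t)<-1/p$.
\end{proof}

\section{Limit shape and free energy}
\label{sec:shape}

\subsection{Construction of the height function}

We first build a function with gradient $\bs(Z(P))$. To avoid any discussion of its singularities, we obtain it as a limit of smooth functions without frozen regions. Set
\begin{equation}\label{defg}
s_0=-p\log p-q\log q\ ,\qquad g_0(t)=s_0\,t-\int\log|t-v|\,\eta(v)\,dv\ .
\end{equation}

\begin{lemma}\label{lem:approx}
There are smooth real functions $g^\eps,h^\eps$ on $\Omega$, for $0<\eps<1$, with the following properties.
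\begin{itemize}
\item[(a)] The function $h^\eps$ is admissible, and $\nabla\sigma(\nabla h^\eps)=(g^\eps_y,-g^\eps_x)$.
\item[(b)] As $\eps\to0$, $g^\eps(M(t))\to g_0(t)$ locally uniformly.
\item[(c)] As $\eps\to0$, $h^\eps$ converges locally uniformly to an admissible function $h$, and $\nabla h^\eps\to\nabla h=\bs(Z)$ almost everywhere.
\item[(d)] We have $h(M(t))=h_0(t)$, and $h$ vanishes on $\mathcal V$ and on the legs of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The M\"obius map $\psi_\eps(t)=(t+{\rm i}\eps)/(1-{\rm i}\eps t)$ sends $\HH\cup\R\cup\{\infty\}$ onto a compact disc in $\HH$. Let $\omega_\eps=\omega\circ\psi_\eps$. For $d>0$, the map $t\mapsto\tau+d\,\omega_\eps(t)$ has relatively compact image in $\HH$. It therefore has a unique fixed point $t_\eps(P)\in\HH$, where $|d\,\omega_\eps'|<1$. For $d=0$ we put $t_\eps=\tau$. By the implicit function theorem, $t_\eps$ is smooth on the closed half-plane $\Omega$. So is
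\[
Z_\eps=z(\psi_\eps(t_\eps))=p+\frac1{\omega_\eps(t_\eps)}\ \in\HH^-\ .
\]
Differentiating the fixed point equation gives
\[
(1-d\,\omega_\eps')\,\nabla t_\eps=(1-q\,\omega_\eps,\ 1+p\,\omega_\eps)=\omega_\eps\cdot(Z_\eps-1,\ Z_\eps)\ .
\]
As $Z_\eps$ is a holomorphic function of $t_\eps$, we obtain the complex Burgers equation
\[
Z_\eps\,\partial_xZ_\eps+(1-Z_\eps)\,\partial_yZ_\eps=0\ .
\]
This is the compatibility condition for the existence of a function $W_\eps=g^\eps+{\rm i}\pi h^\eps$ with
\[
\partial_xW_\eps=-\Log Z_\eps\ ,\qquad \partial_yW_\eps=-\Log(1-Z_\eps)\ .
\]
Then $\nabla h^\eps=\bs(Z_\eps)$, and (a) follows from \eqref{gradsigma}.

Along the wall we have
\[
\frac{\partial}{\partial t}W_\eps(M(t))=s_0-\Lambda\big(z(\psi_\eps(t))\big)=s_0-F(\psi_\eps(t))\ .
\]
The primitive $\Phi(t)=\int\Log(t-v)\,\eta(v)\,dv$ of $F$ is continuous on $\HH\cup\R$, because $\eta$ is bounded. Write $F\circ\psi_\eps=(\Phi\circ\psi_\eps)'/\psi_\eps'$ and integrate by parts. Since $\psi_\eps$ tends to the identity in $C^2$ on bounded intervals, we get
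\[
W_\eps(M(t))\longrightarrow s_0\,t-\Phi(t)=g_0(t)+{\rm i}\pi h_0(t)
\]
locally uniformly, for a suitable choice of the additive constant in $W_\eps$. This proves (b), as well as the convergence of $h^\eps$ to $h_0$ on the wall.

For $d>0$, the continuity of the Denjoy--Wolff point gives $t_\eps(P)\to t(P)$. Hence $Z_\eps=p+d/(t_\eps-\tau)$ tends to $Z$. By Lemma~\ref{lem:DW}(a), the bounded gradients $\bs(Z_\eps)$ converge almost everywhere to $\bs(Z)$. Together with the convergence on the wall, this proves (c).

Finally, let $t\notin[t_-,t_+]$. By Lemma~\ref{lem:DW}(b), $h$ is constant on the part of $\Omega$ above $\ell_t$. This convex set has $M(t)$ in its closure, and $h_0(t)=0$. So $h$ vanishes on $\mathcal V$. By Lemma~\ref{lem:DW}(c) and continuity, it vanishes on the legs of $T$.
\end{proof}

\subsection{The limit shape}

The next inequality compares $h$ with competitors whose values on the wall may differ from $h_0$.

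\begin{lemma}\label{lem:calib}
Let $\tilde h$ be admissible on $T$ and vanish on its legs, and let $\tilde\eta(t)$ be the derivative of $\tilde h(M(t))$. Then
\begin{equation}\label{calib}
\int_T\sigma(\nabla\tilde h)\ \leq\ \int_T\sigma(\nabla h)-\int_{t_-}^{t_+}g_0(t)\,\big(\tilde\eta(t)-\eta(t)\big)\,dt\ .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that the set $\{|\tilde h-h|=\delta\}$ has zero area. This excludes only countably many values. Let $\chi_\delta(u)={\rm sgn}(u)\max(|u|-\delta,0)$ and $\phi=\chi_\delta(\tilde h-h^\eps)$. For small $\eps$, the Lipschitz function $\phi$ vanishes on the legs of $T$. Almost everywhere, its gradient is $\nabla\tilde h-\nabla h^\eps$ on the set $U_\eps=\{|\tilde h-h^\eps|>\delta\}$ and zero elsewhere. The concavity of $\sigma$, Lemma~\ref{lem:approx}(a) and Stokes' formula give
\begin{align*}
\int_{U_\eps}\big(\sigma(\nabla\tilde h)-\sigma(\nabla h^\eps)\big)
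&\leq\int_T\big(\phi_x\,g^\eps_y-\phi_y\,g^\eps_x\big)\\
&=-\int_{t_-}^{t_+}g^\eps(M(t))\,\frac{\partial}{\partial t}\phi(M(t))\,dt\ .
\end{align*}
Let $\eps\to0$, and then $\delta\to0$. By dominated convergence, the left hand side tends to the integral of $\sigma(\nabla\tilde h)-\sigma(\nabla h)$ over $\{\tilde h\neq h\}$. This equals the integral over $T$, since the two gradients agree almost everywhere on $\{\tilde h=h\}$. On the right hand side, $g^\eps$ converges uniformly. The functions $\phi$ are uniformly Lipschitz and converge uniformly, so their derivatives converge weakly. In the limit we obtain \eqref{calib}.
\end{proof}

\begin{thm}\label{thm:shape}
Under the slit condition, $H(nP)/n$ converges uniformly, in probability, to the function $h$ determined by
\[
h(M(t))=h_0(t)\ ,\qquad \nabla h(P)=-\frac1\pi\big(\arg Z(P),\ \arg(1-Z(P))\big)\ ,
\]
with $Z(P)$ as in \eqref{defZ}. The three tile densities are positive on
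\[
\mathcal L=\{P:\ d>0,\ t(P)\in\HH\}\ ,
\]
and the gradient is frozen almost everywhere outside $\mathcal L$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:approx}, $h$ is admissible and has the required boundary values. By Lemma~\ref{lem:calib} with $\tilde\eta=\eta$, it is the maximizer in Theorem~\ref{thm:ckp}. The last assertion follows from the definition of $\bs$ and Lemma~\ref{lem:DW}(a).
\end{proof}

\subsection{The free energy}

\begin{thm}\label{thm:free}
Under the slit condition,
\begin{equation}\label{free}
\lim_{n\to\infty}\frac{\log\mathcal Z}{n^2}=\mathcal S(h_0)=s_0\,m+\frac12\iint\log|u-v|\,\eta(u)\eta(v)\,du\,dv\ .
\end{equation}
\end{thm}

\begin{proof}
For $0<\lambda\leq1$, the profile $\lambda h_0$ still satisfies \eqref{etabounds} and the slit condition, so the two lemmas above apply to it. Let $S(\lambda)=\mathcal S(\lambda h_0)$, and let $E(\lambda)$ be the right hand side of \eqref{free} for this profile. The function $g_0$ of \eqref{defg} for the profile $\lambda h_0$ satisfies $-\int g_0\,\eta=E'(\lambda)$. Applying \eqref{calib} with $\tilde h$ the maximizer for $\lambda'h_0$, we get
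\[
S(\lambda')-S(\lambda)\leq E'(\lambda)\,(\lambda'-\lambda)\qquad (0<\lambda,\lambda'\leq1)\ .
\]
Exchanging $\lambda$ and $\lambda'$ gives the lower bound $E'(\lambda')(\lambda'-\lambda)$. Hence $S'=E'$ on $(0,1]$.

It remains to fix the constant. The mean gradient of the maximizer over $T$ depends linearly on its boundary values, so it is $O(\lambda)$. Since $\sigma$ is continuous and $\sigma(0,0)=0$, Jensen's inequality gives $S(\lambda)\to0=E(0)$ as $\lambda\to0$. Therefore $S(1)=E(1)$.
\end{proof}

\section{The arctic curve}
\label{sec:arctic}

\subsection{The arctic curve and its properties}

The arctic curve is the part of the boundary of the liquid region $\mathcal L$ which lies off the wall. If $\mu=0$ in \eqref{nevan}, then all the maps $f_P$ are affine and $\mathcal L$ is empty. We now assume that $\mu\neq0$.

\begin{thm}\label{thm:arctic}
The liquid region is open, and it is the homeomorphic image of $\HH$ under
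\begin{equation}\label{param}
d=\frac{\im t}{\im\omega(t)}\ ,\qquad \tau=t-d\,\omega(t)\ .
\end{equation}
The arctic curve contains the envelope of the lines $\ell_t$ for $t\in(\R\cup\{\infty\})\setminus{\rm supp}\,\mu$. In parametric form, with $z=z(t)$, this envelope is
\begin{equation}\label{arctic}
x(t)=pt-\frac{(z-p)^2}{(1-z)\,F'(t)}\ ,\qquad y(t)=qt-\frac{(z-p)^2}{z\,F'(t)}\ ,
\end{equation}
extended by continuity to $t=\infty$ and to the points where $z\in\{0,1,\infty\}$. If $\eta$ is piecewise constant, then this envelope is the whole arctic curve.
\end{thm}

\begin{proof}
For $t\in\HH$, \eqref{param} is the unique real solution of $t=\tau+d\,\omega(t)$. Since $f_P$ has at most one fixed point in $\HH$, this defines a continuous bijection from $\HH$ onto $\mathcal L$. By invariance of domain it is a homeomorphism onto an open set. From \eqref{nevan} we get
\begin{equation}\label{invd}
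\frac1d=\kappa+\int\frac{d\mu(v)}{|t-v|^2}\ .
\end{equation}
The boundary points of $\mathcal L$ are the limits of \eqref{param} along sequences which tend to a point $t_0\in\R\cup\{\infty\}$. For $t_0=\infty$, the limit is $(d,\tau)=(1/\kappa,-\kappa_0/\kappa)$. For real $t_0\notin{\rm supp}\,\mu$, it is
\[
d=\frac1{\omega'(t_0)}\ ,\qquad \tau=t_0-\frac{\omega(t_0)}{\omega'(t_0)}=t_0+\frac{z-p}{z'}\ .
\]
These are the equations $f_P(t_0)=t_0$ and $f_P'(t_0)=1$ of the envelope. Substituting $z'=F'/\Lambda'(z)$ and $P=M(t_0)+(\tau-t_0)(z,1-z)$ gives \eqref{arctic}.

Now let $\eta$ be piecewise constant, and suppose that a limit with $d>0$ is reached at a real point $t_0$. By \eqref{invd} and Fatou's lemma, $\int(t_0-v)^{-2}d\mu(v)<\infty$. So $\omega$ has a finite real nontangential limit and a finite positive angular derivative at $t_0$. Let $z_0\neq p$ be the corresponding limit of $z$. It suffices to show that $\omega$ extends to a real analytic function near $t_0$, for then $t_0\notin{\rm supp}\,\mu$.

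Near $t_0$ we have $F(t)=e\Log(t-t_0)+G(t)$, where $e$ is the jump of $\eta$ at $t_0$, and $G$ is analytic with constant imaginary part on $\R$. If $e=0$, then $z_0\notin\{0,1,\infty\}$. In that case $\Lambda$ is locally invertible at $z_0$ and has the same constant imaginary part on $\R$, so $z$ is real analytic. If $e\neq0$, then $z_0=0$, $1$ or $\infty$. There we have $\Lambda=e'\log\zeta+{\rm const}$ for a real analytic local coordinate $\zeta$ vanishing at $z_0$, with $e'=p$, $q$ or $-1$. The finite nonzero angular derivative forces $e=e'$. Hence $\zeta(z(t))$ is a constant multiple of the real analytic function $(t-t_0)\exp((G(t)-G(t_0))/e)$. The constant is real because the angular derivative is real.
\end{proof}

\subsection{The outermost path}
\label{sec: arctic-last}

Theorem~\ref{thm:shape} leaves open the possibility that $o(n)$ paths enter the region $\mathcal V$ beyond the outer arc of \eqref{arctic}. We now rule this out.

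\begin{thm}\label{thm:outer}
For every compact set $\mathcal K\subset\mathcal V$, the probability that a path meets $n\mathcal K$ tends to $0$. The maximum of $(py-qx)/n$ over all the paths converges in probability to $\sqrt{2pq\,m}$.
\end{thm}

\begin{proof}
We use two known results. The first is monotonicity: uniform height functions on the same domain with ordered boundary values can be coupled so as to be ordered everywhere \cite{CKP,Gor}. The second concerns a large hexagon with fixed side ratios: with probability tending to $1$, the tiling is exactly frozen on any compact set outside the inscribed ellipse \cite{BKMM}.

By compactness, we may assume that $\mathcal K$ lies strictly above a single line $\ell=\ell_t$ with $t\notin[t_-,t_+]$. This line has positive slope, and the hypotenuse of $T$ lies strictly below it. Consider $\lfloor\delta n\rfloor$ non-intersecting paths with no wall, whose starting points and end points are tightly packed along antidiagonals around two points of $n\ell$, far from $nT$ on either side. They form a uniform tiling of a hexagon. Let $H'$ count those which pass above a given point.

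For small $\delta$, the inscribed ellipse of this hexagon lies below $\mathcal K$ and contains $\ell\cap T$ in its interior. With probability tending to $1$, $H'$ therefore vanishes near $n\mathcal K$, and by \cite{CLP} it is of order $n$ near $n(\ell\cap T)$. On the other hand, $H=o(n)$ on $n\ell$ by Theorem~\ref{thm:shape} and Lemma~\ref{lem:approx}(d), and $H=0$ on the legs of the domain. So $H\leq H'$ on the boundary of the part of the domain above $n\ell$. Conditioning on these boundary values and using monotonicity, we obtain the first statement.

If $d>1/\kappa$, then $f_P(t)>t$ for large $t$, so $P\in\mathcal V$. By \eqref{invd}, $\mathcal L$ contains points with $d$ arbitrarily close to $1/\kappa=\sqrt{2pq\,m}$, and paths have positive density there. The second statement follows.
\end{proof}

Thus the largest distance from the wall depends on the starting and end points only through the total length of the paths.

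\section{Examples}
\label{sec:examples}

Set $L(t)=t^2\log|t|$, with $L(0)=0$. Suppose that $\eta$ is piecewise constant, with jumps $e_i$ at the points $t_i$. Then $\sum e_i=\sum e_it_i=0$, and consequently
\begin{equation}\label{quadzero}
\sum_{i<j}e_ie_j(t_i-t_j)^2=0\ .
\end{equation}
Two integrations by parts turn \eqref{free} into
\begin{equation}\label{freestep}
\mathcal S=\frac{s_0}{2}\sum_ie_it_i^2-\frac12\sum_{i<j}e_ie_j\,L(t_i-t_j)\ .
\end{equation}

\subsection{Boxed plane partitions with a cut corner}

Let $a,b,c>0$, $0<\alpha\leq a$ and $0<\beta\leq b$. Start from a rectangular Young diagram of size $an\times bn$, and cut off its outer corner along a straight line, removing a triangle with legs $\alpha n$ and $\beta n$. Let $PP_n$ be the number of plane partitions of this shape with nonnegative parts at most $cn$. Roundings play no role.

The level lines of such a plane partition, shifted by successive multiples of $(-1,1)$, form a NILP configuration. After rescaling and centering, they live in the polygon
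\[
D=\{|x|\leq A,\ \ |y|\leq B,\ \ |x+y|\leq C,\ \ qx-py\leq\xi\}\ ,
\]
where
\[
A=\frac{a+c}2\ ,\quad B=\frac{b+c}2\ ,\quad C=\frac{a+b}2\ ,\quad p=\frac{\alpha}{\alpha+\beta}\ ,\quad \xi=qA+pB-q\alpha\ .
\]
The height is $0$ on the sides $x=-A$ and $y=B$. It is $c$ on the sides $y=-B$, $x=A$ and on the cut, and it is linear on the two remaining sides.

We take the line of the cut as our wall, now translated to $M(t)=(pt+\xi,qt-\xi)$. It meets the six lines which bound the hexagon at $t_1<t_2\leq t_3<t_4\leq t_5<t_6$, given by
\begin{equation}\label{sixpoints}
(t_1,\ldots,t_6)=\Big(-\frac{A+\xi}p,\ -C,\ \frac{\xi-B}q,\ \frac{A-\xi}p,\ C,\ \frac{\xi+B}q\Big)\ .
\end{equation}
Let $\eta$ take the values $p,-q,0,p,-q$ on the five intervals between these points, and $0$ elsewhere. Its jumps are
\begin{equation}\label{sixjumps}
(e_1,\ldots,e_6)=(p,-1,q,p,-1,q)\ .
\end{equation}
The corresponding profile is nonnegative, and $h_0=c$ on $[t_3,t_4]$. We introduce
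\[
R_1=(t-t_1)(t-t_4)\ ,\qquad R_2=(t-t_2)(t-t_5)\ ,\qquad R_3=(t-t_3)(t-t_6)\ .
\]
Expanding these polynomials gives
\begin{equation}\label{pencil}
R_2=pR_1+qR_3+K\ ,\qquad K=\frac{w^2-\xi^2}{pq}\ ,\qquad w^2=qA^2+pB^2-pq\,C^2\ .
\end{equation}
Evaluating at $t=t_3$ gives the simpler expression
\[
K=c\,(\alpha+\beta)-(a-\alpha)(b-\beta)\ .
\]
The squared support function of the inscribed ellipse is the quadratic form with values $A^2,B^2,C^2$ on the linear forms $x,y,x+y$. Its value on $qx-py$ is $w^2$. Hence \emph{the cut meets the inscribed ellipse if and only if $K\geq0$}.

\begin{thm}\label{thm:cut}
If $K\leq0$, the limit shape is that of the full hexagon, and $n^{-2}\log PP_n$ tends to MacMahon's value
\[
\mathcal S_{\rm box}=\tfrac12\big(L(a+b+c)+L(a)+L(b)+L(c)-L(a+b)-L(b+c)-L(c+a)\big)\ .
\]
If $K\geq0$, then $n^{-2}\log PP_n$ tends to \eqref{freestep}, with the data \eqref{sixpoints} and \eqref{sixjumps}. The limit shape and the arctic curve are then those of Theorems~\ref{thm:shape} and \ref{thm:arctic}, translated by $(\xi,-\xi)$, with $z(t)$ the solution \eqref{defz} of
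\begin{equation}\label{hexeq}
z^p(1-z)^q=\Big(\frac{pR_1(t)}{R_2(t)}\Big)^p\Big(\frac{qR_3(t)}{R_2(t)}\Big)^q\ .
\end{equation}
\end{thm}

\begin{proof}
Let $K\leq0$. The removed triangle lies in a corner where the limit shape of the hexagon is constant \cite{CLP}. This limit shape therefore restricts to a competitor on $D$ with the same entropy. It is optimal, since every competitor on $D$ extends by the constant $c$ to the hexagon.

Let $K\geq0$. The triangle $T$ based on $[t_1,t_6]$ is the union of $D$ and of four triangles, possibly degenerate, based on the intervals where $\eta=p$ or $\eta=-q$. Consider an admissible function $h$ with profile $h_0$, and a triangle on whose base $\eta=p$. Its other sides have directions $(0,1)$ and $(-1,1)$. The function $h-x$ is constant on the base, nonincreasing in the first direction and nondecreasing in the second. It is thus constant on the triangle. Where $\eta=-q$, the same argument applies to $h+y$, with the directions $(-1,0)$ and $(-1,1)$. So $h$ is frozen on $T\setminus D$ and takes the prescribed values on $\partial D$. The variational problems on $T$ and on $D$ are therefore equivalent.

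It remains to check the slit condition. Direct integration gives $F=p\log(R_1/R_2)+q\log(R_3/R_2)$, which yields \eqref{hexeq}. The three polynomials are negative on $(t_3,t_4)$, with $R_3(t_3)=0=R_1(t_4)$. So there is a point $t_*\in(t_3,t_4)$ where $R_1=R_3$. By \eqref{pencil} their common value is $R_2-K$, and
\[
F(t_*)=\log\Big(1+\frac{K}{|R_2(t_*)|}\Big)\geq0\ .
\]
Lemma~\ref{lem:slit}(ii) now applies, with $(v_1,v_*,v_2)=(t_2,t_*,t_5)$.
\end{proof}

\begin{prop}\label{prop:alg}
For $K>0$, the arctic curve lies on an algebraic curve if and only if $\beta/\alpha$ is rational.
\end{prop}

\begin{proof}
Since $F(t_*)>0$, the value $z(t_*)$ is not real, so $\mu\neq0$ and the curve is not reduced to a point. If $p$ is rational, then $z(t)$ is algebraic by \eqref{hexeq}, and so is \eqref{arctic}.

Conversely, if the curve is algebraic, then its tangent lines satisfy an algebraic equation, so $z(t)$ is algebraic. On its compact Riemann surface, consider the meromorphic functions $\varphi_1=zR_2/(pR_1)$ and $\varphi_2=(1-z)R_2/(qR_3)$. By \eqref{hexeq}, the combination with coefficients $p$ and $q$ of their logarithmic differentials vanishes. The residues of these differentials are integers. If $p/q$ is irrational, they must all be zero, and $\varphi_1,\varphi_2$ are constant. Letting $t\to\infty$ and $z\to p$, we see that both equal $1$. Then $R_2=pR_1+qR_3$, which contradicts $K>0$.
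\end{proof}

\subsection{A third order transition}

We now fix the box and the slope, and move the cut by varying $\xi$. The difference $\mathcal S_{\rm box}-\mathcal S(\xi)$ is the rate, at speed $n^2$, of the probability that a uniform boxed plane partition vanishes beyond the cut. It is zero for $\xi\geq w$.

\begin{thm}\label{thm:third}
Let $R_*$ be the value of $|R_2(t_*)|$ at $\xi=w$. As $\xi$ increases to $w$,
\[
\mathcal S_{\rm box}-\mathcal S(\xi)=\frac{w}{3p^2q^2R_*}\,(w-\xi)^3+O\big((w-\xi)^4\big)\ .
\]
\end{thm}

\begin{proof}
At $K=0$ we have $\alpha<a$ and $\beta<b$. The points $t_i$ are then distinct, so \eqref{freestep} is analytic near $\xi=w$. Both cases of Theorem~\ref{thm:cut} apply there, hence $\mathcal S(w)=\mathcal S_{\rm box}$.

The roots of $R_1,R_2,R_3$ move with velocities $-1/p$, $0$, $1/q$, and $\frac12\sum e_it_i^2=(w^2+\xi^2)/(pq)$. Differentiating \eqref{freestep}, and discarding the polynomial terms by \eqref{quadzero}, we find
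\begin{align*}
\mathcal S'(\xi)=\frac{2s_0\xi}{pq}&-\sum_{i=1,4}t_i\log\Big|\frac{R_2}{R_3}(t_i)\Big|\\
&-\sum_{i=2,5}t_i\log\Big|\frac{R_3}{R_1}(t_i)\Big|-\sum_{i=3,6}t_i\log\Big|\frac{R_1}{R_2}(t_i)\Big|\ .
\end{align*}
At $K=0$, \eqref{pencil} shows that the three ratios have moduli $q$, $p/q$ and $1/p$. The three pairs of roots have sums $-2\xi/p$, $0$ and $2\xi/q$. Hence $\mathcal S'(w)=0$.

Differentiating \eqref{freestep} twice and using \eqref{pencil}, we obtain
\begin{align*}
pq\,\mathcal S''(\xi)&=q\sum_{i=1,4}\log\Big|\frac{R_2}{qR_3}(t_i)\Big|+p\sum_{i=3,6}\log\Big|\frac{R_2}{pR_1}(t_i)\Big|\\
&=K\Big(\sum_{i=1,4}\frac1{R_3(t_i)}+\sum_{i=3,6}\frac1{R_1(t_i)}\Big)+O(K^2)\ .
\end{align*}
Write $R_1-R_3=\gamma\,(t-t_*)$. The coefficient of $K$ is then
\[
\frac1\gamma\Big(\frac{R_1'}{R_1}-\frac{R_3'}{R_3}\Big)(t_*)=\frac1{R_1(t_*)}\ ,
\]
which equals $-1/R_*$ at $K=0$. Since $K=2w(w-\xi)/(pq)+O((w-\xi)^2)$, two integrations finish the proof.
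\end{proof}

\subsection{Triangular shapes}

The case $\alpha=a$, $\beta=b$ is that of $cn$ nested Dyck paths in a rectangle of arbitrary aspect ratio. Here $K>0$ and $p=a/(a+b)$. We put the origin at the beginning of the diagonal.

\begin{thm}\label{thm:triangle}
Let $e=ab+bc+ca$. The number of plane partitions of triangular shape with legs $an$, $bn$ and parts at most $cn$ satisfies
\begin{align*}
\lim_{n\to\infty}\frac{\log PP_n}{n^2}=c^2\log c&+\frac{b\,(a+c)^2}{2a}\log(a+c)+\frac{a\,(b+c)^2}{2b}\log(b+c)\\
&-\frac{ab}2\log(a+b)-\frac{e^2}{2ab}\log\frac{e}{a+b}\ .
\end{align*}
The arctic curve is \eqref{arctic}, with
\[
z^p(1-z)^q=p^pq^q\exp F(t)=\Big(p+\frac ct\Big)^p\Big(q+\frac{c}{a+b-t}\Big)^q\ .
\]
\end{thm}

\begin{proof}
In Theorem~\ref{thm:cut} we now have $t_2=t_3$ and $t_4=t_5$. After translation, $\eta$ has the jumps $p,-p,-q,q$ at the points $-c/p$, $0$, $a+b$, $a+b+c/q$. Substituting these values in \eqref{defF} and \eqref{freestep} gives the two formulas.
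\end{proof}

\section{Discussion and Conclusion}
\label{sec:conclusion}

\subsection{Summary and comparison to known results}

Under the slit condition, the slope of the wall enters the solution only through the conformal map $\Lambda$ and the entropy per step $s_0$. The starting and end points enter only through $F$. Several special cases provide independent checks.

For $a=b$, Theorem~\ref{thm:triangle} agrees with the asymptotics of Proctor's product formula for the staircase \cite{Pro}. For arbitrary $a,b$ and $c\to\infty$, it behaves as $\frac{ab}2\big(\log\frac c{a+b}+\frac32\big)$, as the hook length formula for a triangular shape suggests. At $K=0$, equation \eqref{hexeq} has the rational solution $z=pR_1/R_2$, which parametrizes the tangents to the ellipse of \cite{CLP}.

For $a=b$, $p=\frac12$ and small $c$, Theorem~\ref{thm:third} reduces to $\frac43c^2(1-\xi/w)^3$. This matches the left tail of the GOE Tracy--Widom law for the maximum of non-intersecting Brownian bridges (see \cite{NR}). A third order transition caused by cutting a corner was found earlier in \cite{CP}, for Aztec diamonds and a cut along lattice directions.

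Describing an arctic curve through its tangents is the point of view of the Tangent Method \cite{CS}. In \cite{DG} this method was applied to starting points on a lattice line. There the slope of the tangent is a rational function of an exponentiated Cauchy transform, like the right hand side of \eqref{master}. For a wall, this rational function is replaced by the inverse of $z^p(1-z)^q$, which accounts for Proposition~\ref{prop:alg}.

\subsection{Possible generalizations}

We have not solved the model for all patterns of interleaved starting and end points. Some condition is needed: when the cut misses the ellipse, the free energy no longer depends on the position of the wall, whereas \eqref{freestep} does. Our results also concern only the leading order in $n$. The corrections should depend on how the wall is discretized, and hence on the arithmetic of its slope.

It would be natural to add a weight for the area below the paths and to bend the wall into a geodesic of that model. Another natural step is to treat domino tilings, for which we expect the analogue of the domain $\Sigma$ to have two slits.

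\end{document}
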